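# Scattering for the defocusing NLS on the line without repulsivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove large data scattering in $H^1(\mathbb R)$ for $iu_t=-(au_x)_x+cu+|u|^{\beta-1}u$, $\beta>5$, for every nonnegative potential with $\int\langle x\rangle c<\infty$, provided $a$ is asymptotically flat and $xa'\le 2a$. Earlier results required $xc'\le0$, even for $a\equiv1$. For $a\equiv1$ and a potential with one negative well, all solutions scatter if and only if there is no bound state. In the absence of a zero resonance we also prove integrated local energy decay for all $\beta>1$, and scattering at the mass-critical power $\beta=5$. The main tool is a virial weight built from the potential.

## 1. Introduction

We study
$$
iu_t=Au+F(u),\qquad F(u)=|u|^{\beta-1}u,\qquad A=-\partial_b\,a(x)\,\partial_b+c(x),\tag{1.1}
$$
where $\partial_b=\partial_x-ib(x)$ and $a,b,c$ are real. A solution $u\in C(\mathbb R;H^1)$ *scatters* if there are $u_\pm\in H^1$ with $\|u(t)-e^{-itA}u_\pm\|_{H^1}\to0$ as $t\to\pm\infty$. For $k=1,2$, consider the hypothesis
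$$
b\in L^\infty,\qquad a\in W^{2,1}_{\rm loc},\qquad 0<a_0\le a\le a_1,\qquad \langle x\rangle^k(|a''|+|c|)\in L^1.\tag{H$_k$}
$$

### Known results

For $A=-\partial_x^2$, all solutions scatter when $\beta>5$ (Nakanishi [N]) and when $\beta=5$ (Dodson [D]). For $\beta>5$, Banica and Visciglia [BV] treated a repulsive delta potential. Lafontaine [L1] treated $a\equiv1$, $c\ge0$, $\langle x\rangle(c+|c'|)\in L^1$ and $xc'\le0$.

For fully variable coefficients, D'Ancona and Zanni [DZ, Theorem 1.3] proved scattering for $\beta>5$. They assume (H$_2$), $a\to1$ at infinity, $0\le c\in L^\infty$, and
$$
-(1-\delta)a\le xa'\le(\tfrac65-\delta)a,\qquad xc'\le0.\tag{1.2}
$$

Whether repulsivity is needed for large data scattering was asked, in three dimensions, by Hong [H]. On the line, Soffer and Stewart [SS] allow non-repulsive potentials. They split the solution into a free wave and a weakly localized part, but do not show that the latter vanishes. In higher dimensions there are results for unstable trapping [L2] and for trapping with damping [LS]. I know of no previous large data scattering theorem for (1.1) with a general double barrier potential.

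### New results

**Theorem 1.** *Let $\beta>5$. Assume* (H$_1$) *and one of the following.*

* **(i)** *$c\ge0$, and $(x-x_0)a'(x)\le 2a(x)$ for some $x_0$ and all $x$.*
* **(ii)** *$c\ge0$ and $c+\frac{a''}4-\frac{(a')^2}{16a}\ge0$.*
* **(iii)** *$a\equiv1$, $A\ge0$, and there is an interval $J$, possibly unbounded, with $c\le0$ on $J$ and $c\ge0$ outside $J$.*

*Then every $H^1$ solution of (1.1) scatters, and $\|u\|_{L^6(\mathbb R^2)}\le C(\|u(0)\|_{H^1})$.*

Case (i) strictly contains the theorems of [DZ] and [L1]. It removes the condition $xc'\le0$ and the lower bound on $xa'$, replaces $\frac65-\delta$ by $2$, and needs one moment fewer than [DZ]. The potential may be rough and may have any number of arbitrarily high barriers. Case (ii) allows any $a$ satisfying (H$_1$) if the potential is large enough.

Call $A$ *nonresonant* if $A\phi=0$ has no nonzero bounded solution. When $c\ge0$, this just means $c\not\equiv0$.

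**Theorem 2.** *Assume* (H$_2$)*, that $A$ is nonresonant, and that one of* (i)–(iii) *holds, with $(x-x_0)a'<2a$ in case* (i)*.*

*(a) For every $\beta>1$, all $H^1$ solutions satisfy*
$$
\iint_{\mathbb R^2}\Big(\frac{|\partial_bu|^2+|u|^{\beta+1}}{\langle x\rangle^{2}}+\frac{|u|^2}{\langle x\rangle^{4}}\Big)dx\,dt\le C\sup_t\|u(t)\|_2\|\partial_bu(t)\|_2 .
$$

*(b) The conclusion of Theorem 1 holds for $\beta=5$.*

For potentials with one negative well, we obtain a necessary and sufficient condition.

**Corollary 3.** *Let $\beta>5$ and $a\equiv1$, and assume* (H$_1$)*. Suppose $c\le0$ on an interval and $c\ge0$ outside it. Then all $H^1$ solutions scatter if and only if $A$ has no negative eigenvalue.*

The new ingredient is in Section 3. We replace the virial weight $x$ by $x/\psi^2$, where $(a\psi'/x)'=c\psi/x$. The virial form then becomes a sum of two nonnegative terms, whatever the shape of $c\ge0$.

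The reduction to a compact solution follows Kenig and Merle [KM], as in [BV, L1, DZ]. We give a short independent proof, removing one bubble as in Bourgain's induction on energy [B].

I do not prove scattering for every $A\ge0$, nor for resonant $A$ when $\beta=5$. Section 8 shows that, for $c=0$, the condition in (i) is the exact limit of the virial method used here.

## 2. Preliminaries

The gauge transformation $u\mapsto e^{-i\int_0^xb}u$ is an isomorphism of $H^1$ and reduces everything to $b=0$. We assume $b=0$ from now on. Put
$$
\omega(x)=\int_{|s|\ge|x|}(|a''|+|c|)\,ds .
$$
Under (H$_1$), $\omega\in L^1$, and $\langle x\rangle\omega$ is bounded and tends to $0$ at infinity. Under (H$_2$), $\langle x\rangle\omega\in L^1$ and $\omega\lesssim\langle x\rangle^{-2}$. Since $a$ is bounded, $a'\to0$ at infinity. Hence $|a'|\le\omega$, and $a$ has limits $a_\pm$ at $\pm\infty$.

The operator $A$ is defined by the form $\mathfrak a(f)=\int a|f'|^2+c|f|^2$ on $H^1$. In each of (i)–(iii) we have $A\ge0$, and so $\mathfrak a(f)+\|f\|_2^2\simeq\|f\|_{H^1}^2$. By the standard theory [C, Chapter 3], (1.1) is globally well posed in $H^1$ and conserves the mass and
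$$
\mathcal E(u)=\|u\|_2^2+\mathfrak a(u)+\tfrac2{\beta+1}\|u\|_{\beta+1}^{\beta+1}\gtrsim\|u\|_{H^1}^2 .
$$
Since $H^1\subset L^\infty$, Gronwall's inequality in $L^2$ gives uniqueness in $L^\infty_tH^1$.

**Liouville transformation.** Set $y=\int_0^xa^{-1/2}$ and $v(t,y)=a(x)^{1/4}u(t,x)$. This map is unitary on $L^2$ and an isomorphism of $H^1$. It turns (1.1) into
$$
iv_t=Hv+qF(v),\qquad H=-\partial_y^2+V,\tag{2.1}
$$
where
$$
V=c+\frac{a''}4-\frac{(a')^2}{16a},\qquad q=a^{-(\beta-1)/4}.
$$
Under (H$_k$) we have $\langle y\rangle^kV\in L^1$. The function $q$ is Lipschitz and has limits $q_\pm>0$. Under (H$_2$), $|q-q_\pm|\lesssim\langle y\rangle^{-1}$ for $\pm y>0$.

**The virial identity.** For a real function $\gamma\in W^{2,1}_{\rm loc}$, put
$$
p_\gamma=2a\gamma'-a'\gamma,\qquad B_\gamma=a\gamma''+2c\gamma .
$$
Call $\gamma$ a *weight* if $\gamma'$ and $B_\gamma$ are bounded. Then $p_\gamma$ is bounded too, and
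$$
Q_\gamma(f)=\int p_\gamma|f'|^2+B_\gamma\operatorname{Re}(\bar ff')+c\gamma'|f|^2
$$
is a continuous quadratic form on $H^1$.

For $f\in W^{2,1}_{\rm loc}$, the integrand of $Q_\gamma(f)$ equals
$$
\operatorname{Re}\big[\overline{Af}\,(2\gamma f'+\gamma'f)\big]+\big(a\gamma|f'|^2+a\gamma'\operatorname{Re}(\bar ff')\big)' .
$$
Therefore
$$
Q_\gamma(f)=\operatorname{Re}\int\overline{Af}\,(2\gamma f'+\gamma'f)\tag{2.2}
$$
if $f\in W^{2,1}$ has compact support, or if $f\in D(A)$ and $\gamma$ is bounded.

**Lemma 4.** *If $\gamma$ is a bounded weight and $u$ is an $H^1$ solution, then*
$$
\frac d{dt}\int\gamma\operatorname{Im}(\bar uu_x)=Q_\gamma(u)+\frac{\beta-1}{\beta+1}\int\gamma'|u|^{\beta+1}.\tag{2.3}
$$

*Proof.* Let $u_\epsilon=(1+\epsilon A)^{-1}u\in C_tD(A)\cap C^1_tH^1$. Integration by parts and (2.2) give
$$
\begin{aligned}
\frac d{dt}\int\gamma\operatorname{Im}(\bar u_\epsilon u_\epsilon')
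&=\operatorname{Im}\int\partial_t\bar u_\epsilon\,(2\gamma u_\epsilon'+\gamma'u_\epsilon)\\
&=Q_\gamma(u_\epsilon)+\operatorname{Re}\int\overline{(1+\epsilon A)^{-1}F(u)}\,(2\gamma u_\epsilon'+\gamma'u_\epsilon).
\end{aligned}
$$
As $\epsilon\to0$, we have $u_\epsilon\to u$ in $H^1$ and $(1+\epsilon A)^{-1}F(u)\to F(u)$ in $L^2$, locally uniformly in $t$. The last integral tends to $\int\frac{2\gamma}{\beta+1}(|u|^{\beta+1})'+\gamma'|u|^{\beta+1}$. One more integration by parts gives (2.3). ∎

Throughout, $\chi_R=\chi_1(\cdot/R)$, where $\chi_1\in C_c^\infty$ is real and equals $1$ on $[-1,1]$.

## 3. Weights adapted to the potential

Let $\|f\|_X^2=\int|f'|^2+\langle x\rangle^{-2}|f|^2$. The Cauchy–Schwarz and Hardy inequalities give
$$
|f(x)|^2\lesssim\langle x\rangle\|f\|_X^2,\qquad \|f\|_X^2\lesssim\|f'\|_2^2+|f(x_1)|^2,\tag{3.1}
$$
uniformly for $x_1$ in a compact set.

**Proposition 5.** *Assume* (H$_1$) *and one of* (i)–(iii)*. After a translation, there is a weight $\gamma$ with*
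$$
\gamma(0)=0,\qquad\inf\gamma'>0,\qquad Q_\gamma\ge0\ \text{ on }H^1.\tag{3.2}
$$
*Under the hypotheses of Theorem 2, it also satisfies, for some $\delta>0$,*
$$
Q_\gamma(f)\ge\delta\|f\|_X^2,\qquad|x\gamma'-\gamma|\lesssim1,\qquad|B_\gamma|\lesssim\langle x\rangle^{-2}.\tag{3.3}
$$

### Proof in case (i)

Translate so that $x_0=0$. On $[0,\infty)$, solve the Volterra equation
$$
\psi(x)=1+\int_x^\infty\Big(\frac1r\int_x^r\frac{s\,ds}{a(s)}\Big)c(r)\psi(r)\,dr .
$$
Its kernel lies between $0$ and $rc(r)/(2a_0)\in L^1$. Hence iteration converges to a bounded solution $\psi\ge1$. Define
$$
h(x)=\frac1{\psi(x)}\int_x^\infty\frac{c(r)\psi(r)}r\,dr\ \ge0 .
$$
Then $h\in L^1$ by Tonelli's theorem, and $xh\lesssim\omega$. Dominated convergence gives $xh(x)\to0$ as $x\to0$. Differentiating the integral equation, we get
$$
a\psi'=-xh\psi,\qquad(a\psi')'=(c-h)\psi.\tag{3.4}
$$

Make the reflected construction on $(-\infty,0]$, and divide each half of $\psi$ by its value at $0$. Both halves have derivative zero at $0$. We obtain $\psi\in W^{2,1}_{\rm loc}(\mathbb R)$ with $\psi\simeq1$, and $0\le h\in L^1(\mathbb R)$, satisfying (3.4) on $\mathbb R$.

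Set
$$
\gamma=x/\psi^2,\qquad\zeta=-\psi'/\psi=xh/a .
$$
Then $x\zeta\ge0$, $|\zeta|\lesssim\omega$ and $(a\zeta)'=h-c+a\zeta^2$. It follows that
$$
\gamma'=\psi^{-2}(1+2x\zeta),\qquad B_\gamma=2\psi^{-2}\zeta\,(3a+3ax\zeta-xa').
$$
So $\gamma$ is a weight and $\inf\gamma'>0$.

Let $f=\psi w$ with $w\in C_c^\infty$. By (3.4),
$$
Af=\psi\big[-(aw')'+h\,(2xw'+w)\big],\qquad 2\gamma f'+\gamma'f=\psi^{-1}(2xw'+w).
$$
Substituting in (2.2) and integrating by parts gives the key identity
$$
\boxed{\;Q_\gamma(\psi w)=\int(2a-xa')|w'|^2+\int h\,|2xw'+w|^2 .\;}\tag{3.5}
$$
It extends to $w\in H^1$ by density, since $h\in L^1$ and $x^2h\in L^\infty$. This proves (3.2).

Now assume the hypotheses of Theorem 2. Since $xa'\to0$ at infinity, $\inf(2a-xa')>0$. Nonresonance forces $c\not\equiv0$, so $h$ has a positive lower bound on some compact interval $K$ of positive length. Thus (3.5) controls $\|w'\|_2^2+\|w\|_{L^2(K)}^2$, and by (3.1) it controls $\|w\|_X^2$. Also $\|\psi w\|_X\lesssim\|w\|_X$. Finally, $x\gamma'-\gamma=2x^2\zeta\psi^{-2}$ and $|B_\gamma|\lesssim\omega$. This proves (3.3). ∎

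### Proof in cases (ii) and (iii)

Let $\phi_\pm$ be the solutions of $A\phi_\pm=0$ with $\phi_\pm\to1$ at $\pm\infty$. They exist by Volterra iteration and satisfy
$$
a\phi_+'=-\int_x^\infty c\phi_+,\qquad a\phi_-'=\int_{-\infty}^xc\phi_- .\tag{3.6}
$$

*Step 1: positivity.* Suppose $\phi$ is real, bounded and continuous, and $A\phi=\kappa\delta_{x_0}$. For real $f\in C_c^\infty$ and large $R$,
$$
0\le\mathfrak a(\chi_R\phi+f)=\kappa\phi(x_0)+2\kappa f(x_0)+\mathfrak a(f)+\int a\phi^2(\chi_R')^2,
$$
and the last term tends to $0$ as $R\to\infty$.

If $\phi_+(x_0)=0$, take $\phi=\phi_+\mathbf 1_{x>x_0}$. Then $\kappa\ne0$, and a small $f$ of suitable sign gives a contradiction. Hence $\phi_+>0$, and likewise $\phi_->0$.

Now fix any $x_0$, and let $\phi=\phi_\pm/\phi_\pm(x_0)$ for $\pm(x-x_0)\ge0$. Taking $f=0$ gives
$$
\kappa=a(x_0)\Big(\frac{\phi_-'}{\phi_-}-\frac{\phi_+'}{\phi_+}\Big)(x_0)\ge0 .\tag{3.7}
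$$
If $A$ is nonresonant, then $\kappa>0$.

*Step 2: the weight.* With this $\phi\simeq1$, set
$$
\gamma=\phi^{-2}\int_{x_0}^x\phi^2,\qquad\zeta=-\phi'/\phi .
$$
Away from $x_0$ we have $(a\zeta)'=a\zeta^2-c$, and hence
$$
\gamma'=1+2\zeta\gamma,\qquad p_\gamma=2a+(4a\zeta-a')\gamma,\qquad B_\gamma=2\zeta(a\gamma'+a\zeta\gamma-a'\gamma).
$$
Since $\gamma(x_0)=0$, $\gamma'$ is continuous. By (3.6), $|\zeta|\lesssim\omega$ once $x_0$ is translated to $0$. So $\gamma$ is a weight.

The function $k=-a\zeta(1+\zeta\gamma)$ satisfies
$$
B_\gamma=2p_\gamma\zeta+2k,\qquad c\gamma'=p_\gamma\zeta^2+k'\qquad(x\ne x_0),
$$
and $k(x_0-)-k(x_0+)=\kappa$. On each half-line the integrand of $Q_\gamma(f)$ is therefore $p_\gamma|f'+\zeta f|^2+(k|f|^2)'$. Consequently
$$
Q_\gamma(\phi w)=\int p_\gamma\phi^2|w'|^2+\kappa|w(x_0)|^2.\tag{3.8}
$$

*Step 3: choice of $x_0$.* We choose $x_0$ so that $\inf\gamma'>0$ and $\inf p_\gamma>0$.

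In case (ii), take $x_0=0$. By (3.6), $\zeta\gamma\ge0$, so $\gamma'\ge1$. As functions of $y$, $a^{1/4}\phi_\pm$ are positive solutions of $v_{yy}=Vv$ with $V\ge0$. They are convex and bounded near $\pm\infty$ respectively. So $a^{1/4}\phi_+$ is nonincreasing and $a^{1/4}\phi_-$ is nondecreasing. Since $4a\zeta-a'=-4a\,(\log(a^{1/4}\phi))'$, we get $p_\gamma\ge2a$.

In case (iii), $p_\gamma=2\gamma'$. The sets $P=\{\phi_+'>0\}$ and $N=\{\phi_-'<0\}$ are disjoint by (3.7).

Suppose first that both are nonempty. We claim $\sup P\le\inf N$. Otherwise there are $s<t$ with $s\in N$ and $t\in P$. By (3.6), $s>\inf J$ and $t<\sup J$, so $\phi_-$ is concave on $[s,t]$. Then $t\in N$, a contradiction. Any $x_0\in[\sup P,\inf N]$ now gives $\zeta\gamma\ge0$, so $\gamma'\ge1$.

If $N$ is empty, take $x_0$ large and positive. Then $\gamma'\ge1$ for $x\le x_0$. For $x\ge x_0$ we have $\frac12\le\phi_+\le2$, and so
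$$
|\zeta\gamma|\le Cx\int_x^\infty|c|\le\tfrac14 .
$$
Thus $\gamma'\ge\frac12$. The case where $P$ is empty is symmetric.

*Step 4: conclusion.* Translate $x_0$ to $0$. Then (3.8) gives (3.2). Under the hypotheses of Theorem 2 we have $\kappa>0$, and coercivity follows from (3.8) and (3.1). Moreover $|B_\gamma|\lesssim\omega$, and
$$
x\gamma'-\gamma=2x\zeta\gamma+\phi^{-2}\int_0^xs\,(\phi^2)'(s)\,ds
$$
is bounded. This proves (3.3). ∎

### Rigidity

**Proposition 6.** *Assume* (H$_1$) *and one of* (i)–(iii)*, and let $\beta>1$. If $u$ is a solution and $\{u(t):t\ge0\}$ is precompact in $H^1$, then $u=0$.*

*Proof.* Suppose $u\ne0$. By conservation of mass, the closure of the orbit does not contain $0$. By compactness and (3.2), the right side of (2.3), evaluated with the weight $\gamma$ of Proposition 5, is at least some $m>0$ for all $t\ge0$.

Apply Lemma 4 to the bounded weight $\gamma\chi_R$. The coefficients $(\gamma\chi_R)'$, $p_{\gamma\chi_R}$ and $B_{\gamma\chi_R}$ are bounded uniformly in $R\ge1$. They agree with those of $\gamma$ on $[-R,R]$. Since $\sup_{t\ge0}\|u(t)\|_{H^1(|x|>R)}\to0$, for large $R$ we get
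$$
\frac d{dt}\int\gamma\chi_R\operatorname{Im}(\bar uu_x)\ge \frac m2\qquad(t\ge0).
$$
This is impossible, because the integral is bounded in time. ∎

## 4. Perturbation theory

In Sections 4, 5 and 7 we work with (2.1) and assume $\beta\ge5$. In these variables,
$$
\mathcal E(v)=\int|v|^2+|v_y|^2+V|v|^2+\tfrac2{\beta+1}q|v|^{\beta+1}.
$$
Write $S(I)=L^6(I\times\mathbb R)$ and $S=S(\mathbb R)$. For an initial time $t_0$, put $\mathcal DG(t)=-i\int_{t_0}^te^{-i(t-s)H}G(s)\,ds$. Let $\mathcal D_0$ be the same operator for $V=0$.

We use the following published results.

**Linear estimates.** If $\langle y\rangle V\in L^1$ and $H\ge0$, then $H$ has purely absolutely continuous spectrum, and $\|e^{-itH}\|_{L^1\to L^\infty}\lesssim|t|^{-1/2}$ for $t\neq0$ [EKMT, Theorem 1.1 and Section 3]. By [KT], it follows that
$$
\|e^{-i(t-t_0)H}f+\mathcal DG\|_{S\cap L^4_tL^\infty_y\cap L^\infty_tL^2_y}\lesssim\|f\|_2+\|G\|_{Y},\tag{4.1}
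$$
where $Y$ is any of $L^{6/5}_{t,y}$, $L^1_tL^2_y$, $L^{4/3}_tL^1_y$.

**Constant coefficients.** Let $U$ be an $H^1$ solution of $iU_t+U_{yy}=q_\pm F(U)$. If $\beta>5$, then $U\in S$ [N]. If $\beta=5$, then $\|U\|_S\le C(\|U(0)\|_2)$ [D].

The next lemma also applies to the constant coefficient equations, and holds uniformly over translates of (2.1).

**Lemma 7.**

*(a) If an $H^1$ solution $v$ belongs to $S$, then $F(v)\in L^1_tH^1$ and $v$ scatters.*

*(b) Let $\beta>5$ and $E>0$. There is $\eta>0$ such that every solution with $\mathcal E(v)\le E$ and $|v|\le\eta$ on $I\times\mathbb R$ satisfies $\|v\|_{S(I)}\le C(E)$.*

*(c) For each $K$ there is $\epsilon>0$ with the following property. Let $t_0\in I$, and let $v,\tilde v\in C(I;H^1)$ satisfy $|v|,|\tilde v|\le K$, $\|\tilde v\|_{S(I)}\le K$, and*
$$
v-\tilde v=\mathcal D\big(qF(v)-qF(\tilde v)\big)+e,\qquad\|e\|_{S(I)}\le\epsilon .
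$$
*Then $\|v-\tilde v\|_{S(I)}\le1$.*

*Proof.* (a) Since $v$ is bounded, $F(v)\in L^{6/5}$. So $v\in L^4_tL^\infty_y$ by (4.1). Therefore $\|F(v)\|_{H^1}\lesssim\|v\|_\infty^{\beta-1}\|v\|_{H^1}$ is integrable in time. The group $e^{itH}$ is uniformly bounded on $H^1$, so $e^{itH}v(t)$ converges in $H^1$ as $t\to\pm\infty$.

(b) On compact intervals $I'\subset I$, we have $\|v\|_{S(I')}\le CE^{1/2}+C\eta^{\beta-5}\|v\|_{S(I')}^5$. The claim follows by continuity in $I'$.

(c) Put $d=v-\tilde v$, so that $|F(v)-F(\tilde v)|\le C_K(|\tilde v|^4+|d|^4)|d|$. Split $I\cap[t_0,\infty)$ at times $t_0<t_1<\cdots$ into a number of intervals depending only on $K$, on each of which $\tilde v$ has small $S$ norm. For $t\in[t_j,t_{j+1}]$, the function $\mu(t)=\|d\|_{S([t_0,t])}$ satisfies
$$
\mu(t)\le\epsilon+C_K\mu(t_j)+\tfrac12\mu(t)+C_K\mu(t)^5 .
$$
Continuity and induction on $j$ give $\mu\le C_K'\epsilon$ for small $\epsilon$. The same argument applies for $t\le t_0$. ∎

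**Lemma 8.** *Let $|y_n|\to\infty$ and $H_n=-\partial_y^2+V(\cdot+y_n)$, with Duhamel operator $\mathcal D_n$. For $f\in L^2$ and $G\in L^1_tL^2_y$,*
$$
\|(e^{-itH_n}-e^{it\partial_y^2})f\|_S\to0,\qquad\|(\mathcal D_n-\mathcal D_0)G\|_S\to0 .
$$

*Proof.* By (4.1) and density, we may take $f$ to be a Schwartz function. On $|t|\le T$, the first difference is the Duhamel integral of $V(\cdot+y_n)e^{it\partial_y^2}f$. This source tends to $0$ in $L^{4/3}([-T,T];L^1)$. On $|t|>T$, both flows have $L^6_y$ norm $O(|t|^{-1/3})$, and hence $S$ norm $O(T^{-1/6})$, uniformly in $n$. This proves the first limit. The second follows from the first by Minkowski's inequality and dominated convergence. ∎

## 5. Proof of Theorem 1

Let $E_c$ be the supremum of all $E$ such that $\sup\{\|v\|_S:\mathcal E(v)\le E\}<\infty$. Lemma 7(b) shows that $E_c>0$. By Lemma 7(a), it suffices to prove $E_c=\infty$. Suppose instead that $E_c<\infty$.

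**Lemma 9.** *Let $v_n$ be solutions with $\limsup\mathcal E(v_n)\le E_c$ and $\inf_n\|v_n(0)\|_\infty>0$. Suppose $\|v_n\|_S\to\infty$, infinite values being allowed. Then $v_n(0)$ has a subsequence converging in $H^1$.*

*Proof.* Choose $y_n$ with $\inf_n|v_n(0,y_n)|>0$. After passing to a subsequence, either $y_n\to\pm\infty$ or $y_n$ is bounded. In the bounded case, replace $y_n$ by $0$.

Translate $v_n$, $V$ and $q$ by $y_n$, keeping the name $v_n$. Write $H_n,q_n,\mathcal D_n,\mathcal E_n$ for the translated objects. The *limit equation* is (2.1) if $y_n=0$, and $iU_t+U_{yy}=q_\pm F(U)$ otherwise.

Along a subsequence, $v_n(0)\rightharpoonup f$ in $H^1$ and locally uniformly, so $f\ne0$. Put $g_n=v_n(0)-f$. Then $g_n\rightharpoonup0$ and $\|fg_n\|_\infty\to0$, which gives
$$
\mathcal E_n(v_n(0))=\mathcal E_n(f)+\mathcal E_n(g_n)+o(1).\tag{5.1}
$$
Since $\mathcal E_n(f)\ge\|f\|_2^2$, we have $\limsup\mathcal E_n(g_n)<E_c$. So the solutions $Z_n$ of the translated equations with data $g_n$ are bounded in $S$ for large $n$.

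If $y_n=0$ and $\liminf\|g_n\|_{H^1}=0$, we are done. We show that the other cases are impossible. In those cases, the solution $U$ of the limit equation with data $f$ belongs to $S$. This follows from [N] if $|y_n|\to\infty$. If $y_n=0$, it follows from $\mathcal E(f)<E_c$, a consequence of (5.1).

Next, $Z_n\to0$ locally uniformly on $\mathbb R^2$. Indeed, $Z_n$ is bounded in $L^\infty_tH^1$ and $\partial_tZ_n$ is bounded in $L^\infty_tH^{-1}$, so the sequence is bounded and equicontinuous. Every locally uniform limit is an $L^\infty_tH^1$ solution of the limit equation with zero data, and so it vanishes.

Approximating $U$ in $L^6$ by compactly supported functions, we deduce that $\|UZ_n\|_{L^3}\to0$. Since $U$ and $Z_n$ are uniformly bounded,
$$
\|F(U+Z_n)-F(U)-F(Z_n)\|_{L^{6/5}}\lesssim\|UZ_n\|_{L^3}\big(\|U\|_S+\|Z_n\|_S\big)^3\to0 .
$$
Moreover,
$$
\|U-e^{-itH_n}f-\mathcal D_n(q_nF(U))\|_S\to0 .
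$$
For $y_n=0$ this expression is zero. For $|y_n|\to\infty$, use $F(U)\in L^1_tL^2_y$, the pointwise convergence $q_n\to q_\pm$, and Lemma 8.

Thus Lemma 7(c) applies to $v_n$ and $\tilde v=U+Z_n$ for large $n$. It shows that $\|v_n\|_S$ is bounded, a contradiction. ∎

Let $\eta$ be given by Lemma 7(b) for $E=E_c+1$. Choose solutions with $\mathcal E(v_n)\le E_c+1/n$ and $\|v_n\|_S\ge n$. For large $n$, Lemma 7(b) lets us translate in time so that $\|v_n(0)\|_\infty>\eta$. By Lemma 9, a subsequence of $v_n(0)$ converges in $H^1$.

Let $v$ be the solution with the limit as its data. Then $\mathcal E(v)\le E_c$, and $v\notin S$ by Lemma 7(c). Replacing $v(t)$ by $\bar v(-t)$ if necessary, we have
$$
\|v\|_{S([0,\infty))}=\infty.\tag{5.2}
$$

We claim that $\inf_{t\ge0}\|v(t)\|_\infty>0$. Otherwise $\|v(t_n)\|_\infty\to0$ for some $t_n\to\infty$. By (5.2) and Lemma 7(b), there is a first time $s_n>t_n$ with $\|v(s_n)\|_\infty=\eta$. By Lemma 9 we may assume $v(s_n)\to g\ne0$ in $H^1$.

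Let $\tilde v$ be the solution with data $g$. Then $v(s_n+t)\to\tilde v(t)$ in $L^\infty$, locally uniformly in $t$. Since $\tilde v(t)\ne0$ for every $t$, we must have $s_n-t_n\to\infty$. Hence $|\tilde v|\le\eta$ for $t\le0$, and so $\tilde v\in S((-\infty,0])$. Lemma 7(c) now bounds $\|v\|_{S((-\infty,s_n])}$ uniformly for large $n$. This contradicts (5.2) and proves the claim.

By the claim, Lemma 9 applies to $v(\cdot+t_n)$ for every sequence $t_n\ge0$. So $\{v(t):t\ge0\}$ is precompact in $H^1$. Proposition 6 gives $v=0$, contradicting (5.2). Theorem 1 follows. ∎

## 6. Proof of Theorem 2(a)

We bend the weight of Proposition 5 into a bounded weight without losing positivity. Write $p=p_\gamma$ and $B=B_\gamma$. For $R\ge1$, set
$$
\theta=\frac R{R+|x|},\qquad\sigma=\frac{\operatorname{sgn}x}{R+|x|},\qquad\gamma_R=\theta\gamma .
$$
Away from $0$ we have $\theta'=-\sigma\theta$ and $\sigma'=-\sigma^2$. Also $|\sigma|\le\min(R^{-1},\langle x\rangle^{-1})$. Direct computation gives
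$$
\gamma_R'=\theta^2\Big(\gamma'+\frac{\operatorname{sgn}x}R(x\gamma'-\gamma)\Big),\qquad B_{\gamma_R}=\theta B-2a\sigma\gamma_R' .
$$
Since $\gamma(0)=0$, $\gamma_R'$ is continuous, and $\gamma_R$ is a bounded weight. Using (3.3) and $|a'|\lesssim\langle x\rangle^{-2}$, we obtain, uniformly in $x$,
$$
\begin{aligned}
\theta^{-2}\gamma_R'&=\gamma'+O(R^{-1}),\\
\theta^{-2}p_{\gamma_R}&=p+O(R^{-1}),\\
\theta^{-2}B_{\gamma_R}&=B-\sigma p+O(R^{-1}\langle x\rangle^{-1}).
\end{aligned}
$$

Let $f\in H^1$ and $g=\theta f$, so that $\theta f'=g'+\sigma g$. By (3.1), $\int|c||g|^2\lesssim\|g\|_X^2$. Hence
$$
\begin{aligned}
Q_{\gamma_R}(f)&=\int\Big(p|g'+\sigma g|^2+(B-\sigma p)\operatorname{Re}\big(\bar g(g'+\sigma g)\big)+c\gamma'|g|^2\Big)+O(R^{-1})\|g\|_X^2\\
&=Q_\gamma(g)+\int\sigma p\operatorname{Re}(\bar gg')+O(R^{-1})\|g\|_X^2 .
\end{aligned}
$$

By (3.3), $(\gamma/x)'=O(x^{-2})$ and $\gamma'=\gamma/x+O(|x|^{-1})$. Also $a-a_\pm$ and $a'\gamma$ are $O(\langle x\rangle^{-1})$ on $\pm x>0$. So there are constants $p_\pm>0$ with $p=p_\pm+O(\langle x\rangle^{-1})$ on $\pm x>0$. Replacing $p$ by $p_\pm$ in the last integral costs $O(R^{-1})\|g\|_X^2$. What remains satisfies
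$$
\int_{\pm x>0}\sigma\operatorname{Re}(\bar gg')=\frac12\int_{\pm x>0}\sigma^2|g|^2-\frac{|g(0)|^2}{2R}\ge-\frac CR\|g\|_X^2 .
$$

We conclude that $Q_{\gamma_R}(f)\ge(\delta-C/R)\|\theta f\|_X^2$. Fixing $R$ large, we have
$$
Q_{\gamma_R}(f)\gtrsim\int\langle x\rangle^{-2}|f'|^2+\langle x\rangle^{-4}|f|^2,\qquad\gamma_R'\gtrsim\langle x\rangle^{-2}.
$$
Integrating (2.3) in time with the weight $\gamma_R$ proves Theorem 2(a). ∎

## 7. Proof of Theorem 2(b)

Let $\beta=5$. We cut the solution into its left and right halves and compare each with an odd solution of a constant coefficient equation. The idea of treating a localized perturbation as a source term controlled by local smoothing is familiar from [RS] and [PV].

**Lemma 10.** *Let $\rho\ge0$ be even, with $\langle y\rangle\rho\in L^1$. If $g\in L^2(I\times\mathbb R)$ is odd in $y$, then*
$$
\|\mathcal D_0(\rho^{1/2}g)\|_{S(I)}\le C_\rho\|g\|_{L^2(I\times\mathbb R)} .
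$$

*Proof.* For an odd Schwartz function $f$, Plancherel's theorem in $t$ gives
$$
\int_{\mathbb R}|e^{it\partial_y^2}f(y)|^2dt=C\int_0^\infty\frac{\sin^2(\xi y)}\xi|\hat f(\xi)|^2d\xi\lesssim|y|\,\|f\|_2^2 .
$$
Thus $\|\rho^{1/2}e^{it\partial_y^2}f\|_{L^2_{t,y}}\lesssim\|f\|_2$. By duality and (4.1), the map
$$
g\mapsto\int_Ie^{i(t-s)\partial_y^2}\rho^{1/2}g(s)\,ds
$$
is bounded from odd functions in $L^2_{t,y}$ to $L^6_{t,y}$. Since $2<6$, the Christ–Kiselev lemma [CK] gives the same bound for the retarded integral. To apply that lemma, first insert a smooth frequency cutoff, which makes the kernel a continuous family of operators $L^2\to L^6$. The bounds are uniform in the cutoff, so it can then be removed. ∎

Let $v$ solve (2.1) with $\mathcal E(v)\le E$. Put
$$
\ell(t)=\int\Big(\langle y\rangle^{-2}(|v_y|^2+|v|^6)+\langle y\rangle^{-4}|v|^2\Big)dy,\qquad\Lambda(I)=\int_I\ell(t)\,dt .
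$$
We have $\langle y\rangle\simeq\langle x\rangle$ and $|v_y|\lesssim|u_x|+\langle x\rangle^{-1}|u|$. So Theorem 2(a) gives $\Lambda(\mathbb R)\le C(E)$. By Cauchy–Schwarz,
$$
|v(t,y)|^2\lesssim\langle y\rangle^3\ell(t).\tag{7.1}
$$
Let $L_0$ be Dodson's bound for the $S$ norm of solutions of mass at most $2E$, for both couplings $q_\pm$. Set $L=2L_0+4$.

**Claim.** *There is $\epsilon_0=\epsilon_0(E)>0$ such that, if $I=[t_0,t_1]$ satisfies $\Lambda(I)\le\epsilon_0$ and $\|v\|_{S(I)}\le L$, then $\|v\|_{S(I)}\le L-1$.*

*Proof.* Choose a smooth $\chi$ with $0\le\chi\le1$, $\chi=0$ for $y\le1$, and $\chi=1$ for $y\ge2$. Let $z$ be the odd extension of $\chi v$ from $y>0$. Then
$$
iz_t+z_{yy}=q_+F(z)+e_1+e_2,
$$
where $e_1$ and $e_2$ are odd and, for $y>0$,
$$
e_1=2\chi'v_y+\chi''v+\chi Vv,\qquad e_2=(\chi q-\chi^5q_+)|v|^4v .
$$

Let $\rho$ be the even function equal to $\langle y\rangle|V|+\mathbf 1_{[1,2]}$ for $y>0$. By (H$_2$), $\langle y\rangle\rho\in L^1$. We can write $e_1=\rho^{1/2}g$ with $g$ odd and
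$$
|g|^2\lesssim\mathbf 1_{[1,2]}(|v|^2+|v_y|^2)+\langle y\rangle^{-1}|V||v|^2\qquad(y>0).
$$
By (7.1) and $\langle y\rangle^2V\in L^1$, we get $\|g\|_{L^2(I\times\mathbb R)}^2\lesssim\Lambda(I)$.

Next, $|e_2|\lesssim(\langle y\rangle^{-1}|v|^3)\,|v|^2$ for $y>0$. Hölder's inequality gives $\|e_2\|_{L^{6/5}(I\times\mathbb R)}\lesssim\Lambda(I)^{1/2}L^2$. By Lemma 10 and (4.1),
$$
\|\mathcal D_0(e_1+e_2)\|_{S(I)}\lesssim(1+L^2)\,\epsilon_0^{1/2}.
$$

Let $U$ solve $iU_t+U_{yy}=q_+F(U)$ with $U(t_0)=z(t_0)$. Then $\|U\|_S\le L_0$, and $|U|,|z|\le C(E)$. For small $\epsilon_0$, Lemma 7(c) gives $\|z-U\|_{S(I)}\le1$. Hence
$$
\|v\|_{L^6(I\times[2,\infty))}\le L_0+1 .
$$
The same bound holds on $I\times(-\infty,-2]$. Finally, $\|v\|_{L^6(I\times[-2,2])}\le C\epsilon_0^{1/6}\le1$. Adding the three bounds proves the claim. ∎

By continuity in $t_1$, the claim implies $\|v\|_{S(I)}\le L$ on every interval with $\Lambda(I)\le\epsilon_0$. The time axis is a union of at most $1+\Lambda(\mathbb R)/\epsilon_0$ such intervals. Therefore $\|v\|_S\le C(E)$, and $v$ scatters by Lemma 7(a). ∎

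## 8. Sharpness

**Proof of Corollary 3.** The essential spectrum of $A$ is $[0,\infty)$. If there is no negative eigenvalue, then $A\ge0$ and Theorem 1(iii) applies.

Otherwise, fix $0<\lambda<-\inf\operatorname{spec}A$ and consider on $H^1$ the functional
$$
\mathcal J(f)=\mathfrak a(f)+\lambda\|f\|_2^2+\tfrac2{\beta+1}\|f\|_{\beta+1}^{\beta+1}.
$$
We have $\int|c||f|^2\le\|c\|_1\|f\|_\infty^2$ and
$$
\|f\|_\infty^{(\beta+3)/2}\lesssim\int|f|^{(\beta+1)/2}|f'|\lesssim\|f'\|_2^2+\|f\|_{\beta+1}^{\beta+1}.
$$
Since $(\beta+3)/2>2$, $\mathcal J$ is coercive. It is weakly lower semicontinuous, and it is negative on small multiples of the lowest eigenfunction. So it has a minimizer $\varphi\ne0$, which solves $(A+\lambda)\varphi+F(\varphi)=0$.

Thus $e^{i\lambda t}\varphi$ solves (1.1). If it scattered, then $e^{it(A+\lambda)}\varphi$ would converge in $L^2$ as $t\to\infty$. For each $s$, the norm $\|e^{i(t+s)(A+\lambda)}\varphi-e^{it(A+\lambda)}\varphi\|_2$ is independent of $t$, so it would vanish. This gives $(A+\lambda)\varphi=0$, hence $F(\varphi)=0$, a contradiction. ∎

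**The condition on $a$.** Suppose $c=0$. Then a weight with $\inf\gamma'>0$ and $Q_\gamma\ge0$ exists only if (i) holds.

To see this, note that an integration by parts gives $Q_\gamma(\chi_R)=O(1/R)$. Letting $R\to\infty$ in $Q_\gamma(\chi_R+f)\ge0$, we find
$$
\int a\gamma''f'+Q_\gamma(f)\ge0\qquad\text{for all real }f\in C_c^\infty .
$$
The term linear in $f$ must vanish, so $a\gamma''$ is constant. Since $\gamma'$ is bounded, this constant is zero, and $\gamma$ is a positive multiple of $x-x_0$. Rapidly oscillating test functions then give $p_\gamma\ge0$, which is $(x-x_0)a'\le2a$. This is a limit of the method, and does not show that scattering fails for other $a$.
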